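\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}{\mathsf a}
\newcommand{\bv}{\mathsf b}
\newcommand{\ext}{\partial^{\mathrm{ext}}}

\title{A short proof of supercritical sharpness for the random cluster representation of real-valued spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gunaratnam, Krachun, Panagiotis, Panis and Severo proved that the random cluster representation of an even, super-Gaussian spin model on $\Z^d$ satisfies local uniqueness for every $\beta>\beta_c$, uniformly in the boundary conditions. We give a short proof of their theorem, in the same generality and for all $d\geq2$ at once. It rests on one estimate, drawn from Lebowitz's inequality: if a magnetic field $h$ magnetises a box, then at any lower temperature the model without field is ordered up to distance of order $1/h$. The proof needs no surface tension, no uniqueness of Gibbs measures and no coarse graining.
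\end{abstract}

\section{Introduction}

This article is about the ordered phase of ferromagnetic spin models with real spins, such as the Ising, Blume--Capel and $P(\varphi)$ models. At very low temperature, a large box of their random cluster representation contains a single macroscopic cluster, whatever the boundary condition. \emph{Supercritical sharpness} is the statement that this remains true all the way to the critical point. It is the starting point of the coarse graining of Pisztora \cite{Pis96}, and hence of much of what is known about the phase.

For Bernoulli percolation, supercritical sharpness is due to Grimmett and Marstrand \cite{GM90}; see \cite{DERST26} for a recent proof. The Ising model was treated by Bodineau \cite{Bod05}, and later more simply by Severo \cite{Sev24}. The $\varphi^4$ model was treated in \cite{GPPS25}. Gunaratnam, Krachun, Panagiotis, Panis and Severo \cite{GKPPS26} then covered every even, super-Gaussian single-site measure, and to our knowledge theirs is the only proof in this generality. These four proofs for spin models share a plan. They establish that a surface tension is positive under wired boundary conditions, transfer this to free boundary conditions through a uniqueness theorem in the half-space, and finish with a renormalisation.

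In the present article, we prove the theorem of \cite{GKPPS26} without any of these three steps. We work with free boundary conditions in finite volume, and use a weak magnetic field in place of the wired boundary. The only results that we quote are Griffiths' inequalities, the FKG and Holley inequalities, and textbook properties of the FK-Ising model.

\subsection{Definitions and main result}

We write $\|\cdot\|$ for the supremum norm, $\Lambda_n:=[-n,n]^d\cap\Z^d$, and $\partial\Lambda_n:=\{x\in\Z^d:\|x\|=n\}$. For a finite set $\Lambda\subset\Z^d$, let $E(\Lambda)$ and $\overline E(\Lambda)$ be the sets of nearest-neighbour edges with both endpoints, respectively at least one endpoint, in $\Lambda$. Set $\partial_E\Lambda:=\overline E(\Lambda)\setminus E(\Lambda)$. Let $\ext\Lambda$ be the set of vertices outside $\Lambda$ with a neighbour in $\Lambda$, and $\overline\Lambda:=\Lambda\cup\ext\Lambda$.

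\begin{Def}[The spin model]
A Borel measure $\rho$ on $\R$ is \emph{admissible} if it is even, $\rho(\R\setminus\{0\})>0$, and $\int e^{As^2}\dd\rho(s)<\infty$ for all $A>0$. We normalise $\rho$ to be a probability measure. For $\Lambda$ finite and $\beta,h\geq0$, we denote by $\langle\cdot\rangle_{\Lambda,\beta,h}$ the expectation under the probability measure
\[
\frac1{Z_{\Lambda,\beta,h}}\exp\Big(\beta\sum_{xy\in E(\Lambda)}\tau_x\tau_y+h\sum_{x\in\Lambda}\tau_x\Big)\prod_{x\in\Lambda}\dd\rho(\tau_x)
\]
on $\R^\Lambda$. We set $\sigma_x:=\operatorname{sgn}(\tau_x)\in\{-1,0,1\}$.
\end{Def}

\noindent\textbf{Phase transition.} The measure $\langle\cdot\rangle^\eta_{\Lambda,\beta}$ with boundary condition $\eta\in\R^{\ext\Lambda}$ is obtained by tilting $\langle\cdot\rangle_{\Lambda,\beta,0}$ by $e^{W_\eta}$, where
\begin{equation}\label{eq:W}
W_\eta:=\beta\sum_{xy\in\partial_E\Lambda,\ x\in\Lambda}\tau_x\eta_y.
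\end{equation}
Let $\langle\cdot\rangle^+_\beta$ be the plus measure, that is, the maximal regular Gibbs measure on $\Z^d$ \cite{LP76,PV26}. We only use that it is translation invariant, that $\langle\tau_0^2\rangle^+_\beta<\infty$, and that it satisfies the DLR property: given the spins $\eta$ outside a finite set $\Lambda$, the spins in $\Lambda$ have law $\langle\cdot\rangle^\eta_{\Lambda,\beta}$. The critical point is
\[
\beta_c:=\inf\{\beta\geq0: m^*(\beta)>0\},\qquad\text{where } m^*(\beta):=\langle\tau_0\rangle^+_\beta.
\]

\noindent\textbf{Random cluster representation.} A boundary condition on $\Lambda$ is a pair $\#=(\xi,\bv)$, where $\xi$ is a partition of $\ext\Lambda$ and $\bv\in[0,\infty)^{\ext\Lambda}$. For $\omega\in\{0,1\}^{\overline E(\Lambda)}$, let $k^\xi(\omega)$ be the number of clusters of $\omega$ in $\overline\Lambda$ once each class of $\xi$ is contracted to a point. Let $\lambda$ be the image of $\rho$ under $s\mapsto|s|$.

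\begin{Def}[The random cluster measure]
The probability measure $\Psi^\#_{\Lambda,\beta}$ on pairs $(\omega,\av)\in\{0,1\}^{\overline E(\Lambda)}\times[0,\infty)^{\overline\Lambda}$ with $\av=\bv$ on $\ext\Lambda$ is given by\footnote{In \cite{GKPPS26}, vertices with $\av_x=0$ are not counted as clusters, and $\lambda$ is replaced by the restriction of $\rho$ to $[0,\infty)$. These two changes divide the weight by $2$ at each vertex of $\Lambda$ with $\av_x=0$ and with $\av_x>0$ respectively, so the measure is the same.}
\begin{equation}\label{eq:Psi}
\dd\Psi^\#_{\Lambda,\beta}(\omega,\av)\propto 2^{k^\xi(\omega)}\prod_{xy\in\overline E(\Lambda)}e^{-\beta\av_x\av_y}\big(e^{2\beta\av_x\av_y}-1\big)^{\omega_{xy}}\prod_{x\in\Lambda}\dd\lambda(\av_x).
\end{equation}
If $\bv\equiv0$, the edges of $\partial_E\Lambda$ are closed and $\xi$ plays no role. This is the \emph{free} measure $\Psi^0_{\Lambda,\beta}$.
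\end{Def}

The \emph{local uniqueness} event $U(L)$ asks for two things: some cluster of $\omega$ crosses the annulus $\Lambda_{8L}\setminus\Lambda_L$, and any two open paths crossing $\Lambda_{4L}\setminus\Lambda_{2L}$ are connected inside $\Lambda_{8L}\setminus\Lambda_L$. The following is the main theorem of \cite{GKPPS26}, with the rate of convergence that our proof happens to give.

\begin{Thm}\label{thm:main}
Let $d\geq2$, let $\rho$ be admissible, and let $\beta>\beta_c$. Then
\[
\lim_{L\to\infty}\inf_\#\Psi^\#_{\Lambda_{10L},\beta}[U(L)]=1.
\]
More precisely, there exists $C>0$ such that the infimum is at least $1-\exp(-\sqrt L/(\log L)^C)$ for all $L$ large enough.
\end{Thm}

\subsection{Strategy of proof}

For $x,y\in\Lambda$, set
\[
G_{\Lambda,\beta}(x,y):=\Psi^0_{\Lambda,\beta}[x\longleftrightarrow y].
\]
If $x,y\in\Z^d$ differ in exactly one coordinate, we call the set $[x,y]$ of lattice points between them a \emph{segment} of length $\|x-y\|$. The \emph{tube} of radius $n$ around it is $T_n(x,y):=[x,y]+\Lambda_n$. We deduce Theorem~\ref{thm:main} from the fact that the free measure is ordered in tubes that are much longer than they are wide.

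\begin{Thm}\label{thm:tube}
Let $d\geq2$, let $\rho$ be admissible, and let $\beta>\beta_c$. There exists $c>0$ such that, for every $n\geq1$ and every segment $[x,y]$ of length at most $n^d$,
\[
G_{T_n(x,y),\beta}(x,y)\geq c.
\]
\end{Thm}

The main step is Proposition~\ref{prop:remove}, which removes a magnetic field. A field $h$ changes the logarithm of the partition function by $O(h)$ per site. Hence, at some temperature in any given interval, it changes the energy by $O(h)$ per edge on average. Now consider the ratio between the two-point functions without and with the field. Wherever the field produces a positive magnetisation, Lebowitz's inequality bounds the increment of this ratio along an edge by a constant times the change in energy of that edge. The ratio therefore stays bounded from below for order $1/h$ steps.

We apply this twice. A field of order $1/n$ outweighs the boundary of a box of side $n$, so it magnetises the box. Removing it gives order at distance $n$. A spin is then correlated with order $n^d$ other spins, so the much weaker field $n^{-d}$ already magnetises the box. Removing that field gives order at distance $n^d$, which is Theorem~\ref{thm:tube}.

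Since $d\geq2$, tubes of radius of order $\sqrt L$ are then long enough to go around an annulus of size $L$. We cut the annulus into order $\sqrt L$ shells, each of which gives two crossing clusters a chance to merge. This last step compares the measure only with the free one, which is why unbounded boundary values cause no difficulty.

Several ingredients come from earlier work. Lebowitz \cite{Leb77} used his inequality to show that equal energies force equal even correlations, and Proposition~\ref{prop:remove} is a quantitative, finite-volume form of that argument. Summing the inequality along lines and integrating in $\beta$ is the idea of Lebowitz and Pfister \cite{LP81}, which underlies \cite{Bod05,Sev24,GPPS25,GKPPS26}. We prove the inequality with Ginibre's rotation \cite{Gin70} and a conditioning on absolute values, as in \cite[Section~4]{GKPPS26}; see also \cite{EHL26}. The exploration of successive shells is the classical ``onion-peeling'' argument, which is normally fed with slab percolation \cite{Pis96,GPPS25}. What we have not seen elsewhere is the two-step removal of a weak field, and the use of Theorem~\ref{thm:tube} in place of slab percolation.

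\begin{Rem}
Besides the three steps listed above, we also avoid the finite-volume plus measures of \cite{PV26}, the sprinkling argument of \cite{BT17,Sev24}, and the planar crossing estimates of \cite{KT23}, all of which enter \cite{GKPPS26}. We do not reprove the uniqueness theorems of \cite{GKPPS26}, which are of independent interest.
\end{Rem}

\noindent\textbf{Organisation of the paper.} Section~\ref{sec:prelim} collects standard properties of the two models. Theorem~\ref{thm:tube} is proved in Section~\ref{sec:tubes}, and Theorem~\ref{thm:main} in Section~\ref{sec:unique}.

\section{Preliminaries}\label{sec:prelim}

From now on we fix $d\geq2$, $\rho$, and $\beta>\beta_c$. The letter $t$ denotes an inverse temperature in $[0,\beta]$, and $h$ a field in $[0,1]$. Constants may depend on $d$, $\rho$ and $\beta$. Nothing in this section is new.

\subsection{Basic properties}

We use Griffiths' inequalities in the following form.

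\begin{Prop}[{\cite{Gin70}, see also \cite[Chapter~VIII]{Sim74}}]\label{prop:griffiths}
Let $f$ and $g$ be finite products of variables of the form $\sigma_x$ or $|\tau_x|$, with $x\in\Lambda$. Then
\[
\langle f\rangle_{\Lambda,t,h}\geq0,\qquad \langle fg\rangle_{\Lambda,t,h}\geq\langle f\rangle_{\Lambda,t,h}\langle g\rangle_{\Lambda,t,h}.
\]
The same holds for non-negative couplings that depend on the edge. Consequently, $\langle f\rangle_{\Lambda,t,h}$ is non-decreasing in $\Lambda$, $t$ and $h$.
\end{Prop}

The next lemma is all that we need to handle unbounded spins. Its first part is a weak form of the regularity estimates of \cite{LP76}. Set $\kappa:=\int|s|\,\dd\rho(s)>0$.

\begin{Lem}\label{lem:moment}
There exists $K\geq1$ such that the following holds for every finite $\Lambda$, every $x\in\Lambda$, every $t\in[0,\beta]$ and every $h\in[0,1]$. One has $\langle\tau_x^2\rangle_{\Lambda,t,h}\leq K^2$, and if $f$ is a (possibly empty) product of signs $\sigma_y$, then
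\begin{equation}\label{eq:signs}
\kappa\,\langle f\rangle_{\Lambda,t,h}\leq\langle|\tau_x|f\rangle_{\Lambda,t,h}\leq K\,\langle f\rangle_{\Lambda,t,h}^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
We drop the subscripts. Let $M:=\max_{x\in\Lambda}\langle\tau_x^2\rangle<\infty$ and $A:=1+8d^2\beta^2$. Given the other spins, $\tau_x$ has law $\rho_H\propto e^{Hs}\dd\rho(s)$, where $H=h+t\sum_{y:\,xy\in E(\Lambda)}\tau_y$. Note that $\langle H^2\rangle\leq2+(A-1)M$, and that $\int e^{Hs}\dd\rho\geq1$ because $\rho$ is even. Jensen's inequality and the bound $Hs\leq H^2+s^2$ give
\[
A\int s^2\,\dd\rho_H\leq\log\int e^{As^2+Hs}\,\dd\rho\leq H^2+B,\qquad\text{where } B:=\log\int e^{(A+1)s^2}\dd\rho.
\]
Averaging and maximising over $x$ yields $AM\leq2+(A-1)M+B$. Thus $M\leq2+B=:K^2$.

The lower bound in \eqref{eq:signs} follows from Proposition~\ref{prop:griffiths}, which also gives $\langle|\tau_x|\rangle\geq\kappa$ by comparison with $t=h=0$. For the upper bound, condition on $|\tau|$. The non-zero signs then form a ferromagnetic Ising model with non-negative fields, so the conditional expectation $p$ of $f$ lies in $[0,1]$. By the Cauchy--Schwarz inequality, $\langle|\tau_x|f\rangle=\langle|\tau_x|p\rangle\leq K\langle p\rangle^{1/2}=K\langle f\rangle^{1/2}$.
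\end{proof}

\subsection{Random cluster representation}

The following properties are those of \cite[Section~4]{GPPS25} and \cite[Section~2]{GKPPS26}. We include the short proof.

\begin{Prop}\label{prop:rc}
Let $\Lambda$ be finite and let $\#$ be any boundary condition.
\begin{enumerate}
\item[$(i)$] \textup{(Domain Markov property)} Let $D\subset\Lambda$. Under $\Psi^\#_{\Lambda,t}$, given $\av$ outside $D$ and $\omega$ outside $\overline E(D)$, the rest of the configuration has law $\Psi^{\#'}_{D,t}$ for some boundary condition $\#'$.
\item[$(ii)$] \textup{(FKG inequality and comparison)} If $\mathcal A$ and $\mathcal B$ are increasing events for $\omega$, then
\[
\Psi^\#_{\Lambda,t}[\mathcal A\cap\mathcal B]\geq\Psi^\#_{\Lambda,t}[\mathcal A]\,\Psi^\#_{\Lambda,t}[\mathcal B],\qquad \Psi^\#_{\Lambda,t}[\mathcal B]\geq\Psi^0_{\Lambda,t}[\mathcal B].
\]
\item[$(iii)$] \textup{(Edwards--Sokal coupling)} For distinct $x,y\in\Lambda$, one has $G_{\Lambda,t}(x,y)=\langle\sigma_x\sigma_y\rangle_{\Lambda,t,0}$.
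\end{enumerate}
\end{Prop}

\begin{proof}
Item $(i)$ is read off \eqref{eq:Psi}. The partition in $\#'$ records the connections made by $\xi$ and by the open edges outside $\overline E(D)$.

Given $\av$, the configuration $\omega$ is an FK-Ising model with edge parameters $1-e^{-2J_{xy}}$, where $J_{xy}:=t\av_x\av_y$. Summing \eqref{eq:Psi} over $\omega$ shows that the law of $\av$ has density proportional to
\[
Z^\xi(\av):=\sum_{\varepsilon}\exp\Big(\sum_{xy\in\overline E(\Lambda)}J_{xy}\varepsilon_x\varepsilon_y\Big)
\]
with respect to $\lambda^{\otimes\Lambda}$. Here $\varepsilon\in\{\pm1\}^{\overline\Lambda}$ is constant on each class of $\xi$. When $\bv\equiv0$, this is the law of $|\tau|$ under $\langle\cdot\rangle_{\Lambda,t,0}$. Since vertices with $\av_x=0$ are isolated, $(iii)$ follows from the usual Edwards--Sokal coupling \cite[Chapter~1]{Gri06}.

By Griffiths' inequalities for the Ising model, the first and second derivatives of $\log Z^\xi$ in the variables $J_e$ are non-negative. By the chain rule, so are its mixed second derivatives in the variables $(\av_x)_{x\in\overline\Lambda}$. Hence
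\[
Z^\xi(\av\vee\av')\,Z^\xi(\av\wedge\av')\geq Z^\xi(\av)\,Z^\xi(\av')\qquad\text{for all }\av,\av'\in[0,\infty)^{\overline\Lambda}.
\]
This is the lattice condition in the FKG and Holley theorems for densities with respect to a product measure \cite{Pre74}. It implies that the law of $\av$ is positively associated and stochastically increasing in $\bv$. The FK-Ising model is positively associated and stochastically increasing in its edge parameters \cite[Chapter~3]{Gri06}. In particular, the conditional probabilities of $\mathcal A$ and $\mathcal B$ given $\av$ are increasing functions of $\av$. Averaging over $\av$ gives $(ii)$.
\end{proof}

By $(iii)$ and Proposition~\ref{prop:griffiths}, $G_{\Lambda,t}(x,y)$ is non-decreasing in $\Lambda$ and $t$. Together with the FKG inequality, this gives the chaining bound
\begin{equation}\label{eq:chain}
G_{\Lambda,t}(x_0,x_k)\geq\prod_{i=1}^kG_{D_i,t}(x_{i-1},x_i)\qquad\text{whenever }x_{i-1},x_i\in D_i\subset\Lambda\text{ for all }i.
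\end{equation}
Note also that $G_{\Lambda,t}(x,y)>0$ when $\Lambda$ is connected and $t>0$.

\section{Long-range order in tubes}\label{sec:tubes}

In this section we prove Theorem~\ref{thm:tube}. We measure the effect of a field through
\[
m_n(t,h):=\langle\sigma_0\rangle_{\Lambda_n,t,h}.
\]
Our tool is the following variant of Lebowitz's inequality, whose proof is given in Section~\ref{sec:lebowitz}. Its right-hand side does not depend on $o$.

\begin{Prop}\label{prop:lebowitz}
Let $\Lambda$ be finite, and write $\langle\cdot\rangle_h$ for $\langle\cdot\rangle_{\Lambda,t,h}$. For all $o,x,y\in\Lambda$,
\[
\big|\langle\sigma_o\tau_x\rangle_h\langle\sigma_o\tau_y\rangle_0-\langle\sigma_o\tau_y\rangle_h\langle\sigma_o\tau_x\rangle_0\big|\leq\langle\tau_x\tau_y\rangle_h-\langle\tau_x\tau_y\rangle_0.
\]
\end{Prop}

\subsection{Removing the magnetic field}

\begin{Prop}\label{prop:remove}
Let $0\leq t'<t''\leq\beta$ and $m>0$. There exists $c=c(t',t'',m)>0$ such that the following holds. If $n\geq1$ and $h\in(0,1]$ satisfy $m_n(t',h)\geq m$, then every segment $[x,y]$ of length at most $c/h$ satisfies
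\[
G_{T_{3n}(x,y),t''}(x,y)\geq c.
\]
\end{Prop}

\begin{proof}
By symmetry, we may take $x=0$ and $y=\ell\mathbf e_1$ with $\ell\geq1$. We write $T_k:=T_k(0,\ell\mathbf e_1)$ and work in $\Lambda:=T_{2n}$.

\paragraph{Step 1: a segment on which the field barely changes the energy.}
For $zz'\in E(\Lambda)$, set
\[
\Delta_t(zz'):=\langle\tau_z\tau_{z'}\rangle_{\Lambda,t,h}-\langle\tau_z\tau_{z'}\rangle_{\Lambda,t,0}\geq0.
\]
The function
\[
F(t):=\log\frac{Z_{\Lambda,t,h}}{Z_{\Lambda,t,0}}=\int_0^h\sum_{z\in\Lambda}\langle\tau_z\rangle_{\Lambda,t,s}\,\dd s
\]
takes values in $[0,Kh|\Lambda|]$ by Lemma~\ref{lem:moment}, and $F'(t)=\sum_{e\in E(\Lambda)}\Delta_t(e)$. By the mean value theorem, we can fix $t\in[t',t'']$ such that
\[
\sum_{e\in E(\Lambda)}\Delta_t(e)\leq\frac{Kh|\Lambda|}{t''-t'}.
\]
The smaller tube $T_n$ is a union of $(2n+1)^{d-1}$ lines in direction $\mathbf e_1$, each with $2n+\ell$ edges. The number of edge-disjoint segments of length $\ell$ that fit in these lines is at least
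\[
(2n+1)^{d-1}\,\frac{2n+\ell}{2\ell}\geq\frac{|\Lambda|}{2^{d+1}\ell}.
\]
Therefore one of them, with vertices $z_j=o+j\mathbf e_1\in T_n$ for $0\leq j\leq\ell$, satisfies
\begin{equation}\label{eq:segment}
\sum_{j=0}^{\ell-1}\Delta_t(z_jz_{j+1})\leq\frac{2^{d+1}K}{t''-t'}\,h\ell.
\end{equation}

\paragraph{Step 2: propagating along the segment.}
For $0\leq j\leq\ell$, define
\[
g_j:=\langle\sigma_o\tau_{z_j}\rangle_{\Lambda,t,h},\qquad q_j:=\frac{\langle\sigma_o\tau_{z_j}\rangle_{\Lambda,t,0}}{g_j}.
\]
Since $z_j+\Lambda_n\subset\Lambda$ and $t\geq t'$, we have $\langle\sigma_{z_j}\rangle_{\Lambda,t,h}\geq m$ for all $j$. Proposition~\ref{prop:griffiths} and \eqref{eq:signs} then give $g_j\geq\kappa m^2$. As $\sigma_o\tau_o=|\tau_o|$, \eqref{eq:signs} also gives $q_0\geq\kappa/K$. Dividing the inequality of Proposition~\ref{prop:lebowitz} by $g_jg_{j+1}$, we obtain
\[
|q_{j+1}-q_j|\leq\frac{\Delta_t(z_jz_{j+1})}{\kappa^2m^4}.
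\]
By \eqref{eq:segment}, it follows that $q_\ell\geq\kappa/(2K)$ as soon as $h\ell\leq\kappa^3m^4(t''-t')/(2^{d+2}K^2)$. In that case, \eqref{eq:signs} yields
\[
K\,G_{\Lambda,t}(o,z_\ell)^{1/2}\geq\langle\sigma_o\tau_{z_\ell}\rangle_{\Lambda,t,0}=q_\ell g_\ell\geq\frac{\kappa^2m^2}{2K}.
\]
Finally, both $o$ and $o+\ell\mathbf e_1$ lie in $T_n$, so $o\in\Lambda_n$ and $\Lambda-o\subset T_{3n}$. Translating by $-o$ and using monotonicity, we conclude that $G_{T_{3n},t''}(0,\ell\mathbf e_1)\geq G_{\Lambda,t}(o,z_\ell)\geq\kappa^4m^4/(4K^4)$.
\end{proof}

\subsection{Weak fields that magnetise a box}

By the definition of $\beta_c$, we can fix $\beta_0<\beta_1<\beta$ with $m^*(\beta_0)>0$. The next lemma is the only place where the plus measure appears.

\begin{Lem}\label{lem:first}
There exist $A\geq1$ and $m>0$ such that $m_{2n}(\beta_0,A/n)\geq m$ for all $n\geq A$.
\end{Lem}

\begin{proof}
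All measures in this proof are at inverse temperature $\beta_0$, which we omit. Let $\Lambda:=\Lambda_n$ and $S:=\sum_{x\in\Lambda}\tau_x$, and recall \eqref{eq:W}. By symmetry, $\langle e^{W_\eta}\rangle_{\Lambda,0}\geq1$ for every $\eta$. Hence, by Jensen's inequality,
\[
\log\langle e^{hS}\rangle_{\Lambda,0}=\log\langle e^{W_\eta}\rangle_{\Lambda,0}+\log\langle e^{hS-W_\eta}\rangle^\eta_\Lambda\geq\langle hS-W_\eta\rangle^\eta_\Lambda.
\]
We average over $\eta$ sampled from the plus measure. The DLR property and the bound $\langle\tau_x\tau_y\rangle^+\leq\langle\tau_0^2\rangle^+$ give
\[
\log\langle e^{hS}\rangle_{\Lambda,0}\geq h\,m^*(\beta_0)|\Lambda|-\beta_0\langle\tau_0^2\rangle^+|\partial_E\Lambda|.
\]
On the other hand, $\Lambda\subset x+\Lambda_{2n}$ for every $x\in\Lambda$, so Proposition~\ref{prop:griffiths} gives
\[
\log\langle e^{hS}\rangle_{\Lambda,0}=\int_0^h\langle S\rangle_{\Lambda,s}\,\dd s\leq h|\Lambda|\,\langle\tau_0\rangle_{\Lambda_{2n},h}.
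\]
Take $h=A/n$, and note that $|\partial_E\Lambda|\leq d|\Lambda|/n$. The last two displays give $\langle\tau_0\rangle_{\Lambda_{2n},h}\geq m^*(\beta_0)-d\beta_0\langle\tau_0^2\rangle^+/A$. This is at least $m^*(\beta_0)/2$ if $A$ is large enough. We conclude by \eqref{eq:signs} with $f=\sigma_0$.
\end{proof}

A first application of Proposition~\ref{prop:remove} lowers the field from $A/n$ to $n^{-d}$.

\begin{Lem}\label{lem:second}
There exists $m'>0$ such that $m_{7n}(\beta_1,n^{-d})\geq m'$ for all $n$ large enough.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:first} and Proposition~\ref{prop:remove}, there exists $c>0$ such that, for $n$ large, $G_{T_{6n}(x,y),\beta_1}(x,y)\geq c$ for every segment $[x,y]$ of length at most $cn$. Any point of $\Lambda_n$ is joined to $0$ by a bounded number of such segments lying in $\Lambda_n$, and their tubes of radius $6n$ lie in $\Lambda_{7n}$. By \eqref{eq:chain}, there exists $c_1>0$, independent of $n$, such that
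\begin{equation}\label{eq:linear}
\langle\sigma_0\sigma_y\rangle_{\Lambda_{7n},\beta_1,0}\geq c_1\qquad\text{for all }y\in\Lambda_n\setminus\{0\}.
\end{equation}
Write $\langle\cdot\rangle_h$ for $\langle\cdot\rangle_{\Lambda_{7n},\beta_1,h}$, and set $\theta(h):=\langle\sigma_0\rangle_h$. Then
\[
\theta'(h)=\sum_{y\in\Lambda_{7n}}\big(\langle\sigma_0\tau_y\rangle_h-\theta(h)\langle\tau_y\rangle_h\big).
\]
Every term is non-negative by Proposition~\ref{prop:griffiths}. By \eqref{eq:signs}, \eqref{eq:linear} and monotonicity in $h$, each term with $y\in\Lambda_n\setminus\{0\}$ is at least $\kappa c_1-K\theta(h)$. There are at least $n^d$ such terms. So either $\theta(n^{-d})\geq\kappa c_1/(2K)$, or $\theta'\geq n^d\kappa c_1/2$ on the whole of $[0,n^{-d}]$, in which case $\theta(n^{-d})\geq\kappa c_1/2$. The lemma holds with $m':=\kappa c_1/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:tube}}]
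Let $n$ be large and set $k:=\lfloor n/21\rfloor$. By Lemma~\ref{lem:second} and Proposition~\ref{prop:remove}, applied with $(t',t'')=(\beta_1,\beta)$, there exists $c>0$ such that $G_{T_{21k}(x,y),\beta}(x,y)\geq c$ for every segment $[x,y]$ of length at most $ck^d$. A segment of length at most $n^d$ splits into a bounded number of these, so \eqref{eq:chain} gives the result for $n$ large. Up to symmetry, only finitely many tubes remain, and the connection probability is positive in each of them.
\end{proof}

\subsection{Proof of the Lebowitz inequality}\label{sec:lebowitz}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:lebowitz}}]
Let $\tau$ and $\tau'$ be independent, with laws $\langle\cdot\rangle_h$ and $\langle\cdot\rangle_0$, and let $\sigma$ and $\sigma'$ be their signs. Write $\mathbb E$ for the joint expectation. Set
\[
u:=\frac{\tau+\tau'}{\sqrt2},\qquad v:=\frac{\tau-\tau'}{\sqrt2},
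\]
and let $\mathcal F$ be the $\sigma$-algebra generated by $(|u_z|,|v_z|)_{z\in\Lambda}$. The measure $\rho\otimes\rho$ is invariant under $(s,s')\mapsto(s',s)$ and $(s,s')\mapsto(-s',-s)$. Applied at a site $z$, the first map flips the sign of $v_z$ alone, and the second that of $u_z$ alone. Moreover, the density of $(\tau,\tau')$ with respect to $(\rho\otimes\rho)^{\otimes\Lambda}$ is proportional to
\[
\exp\Big(t\sum_{zz'\in E(\Lambda)}(u_zu_{z'}+v_zv_{z'})+\frac h{\sqrt2}\sum_{z\in\Lambda}(u_z+v_z)\Big).
\]
Given $\mathcal F$, the non-zero signs of $u$ and $v$ therefore form a ferromagnetic Ising model with non-negative fields. By Griffiths' first inequality,
\[
X:=\mathbb E[v_xu_y\mid\mathcal F]\geq0,\qquad Y:=\mathbb E[u_xv_y\mid\mathcal F]\geq0.
\]
Now observe that
\[
v_xu_y-u_xv_y=\tau_x\tau'_y-\tau'_x\tau_y,\qquad v_xu_y+u_xv_y=\tau_x\tau_y-\tau'_x\tau'_y,
\]
and that $\sigma_o\sigma'_o=\operatorname{sgn}(u_o^2-v_o^2)$ is $\mathcal F$-measurable. Consequently,
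\[
\big|\mathbb E[\sigma_o\sigma'_o(\tau_x\tau'_y-\tau'_x\tau_y)]\big|=\big|\mathbb E[\sigma_o\sigma'_o(X-Y)]\big|\leq\mathbb E[X+Y]=\mathbb E[\tau_x\tau_y-\tau'_x\tau'_y].
\]
By the independence of $\tau$ and $\tau'$, this is the required inequality.
\end{proof}

\section{From tubes to local uniqueness}\label{sec:unique}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:tube}. The inverse temperature is now $\beta$, and we omit it from the notation. Throughout, $c\in(0,1)$ is the constant of Theorem~\ref{thm:tube}, $L$ is large, and
\[
n:=\lceil3\sqrt L\rceil,\qquad w:=2n+2.
\]
In particular, Theorem~\ref{thm:tube} applies to tubes of radius $n$ around segments of length at most $9L$.

\subsection{Connections in a shell}

We need to connect two points that sit on the inner boundary of a shell. We move away from this boundary through tubes of rapidly growing radius.

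\begin{Lem}\label{lem:shell}
There exists $C_1>0$ such that the following holds for $L$ large enough. Let $1\leq r\leq4L-w$, let $x,y\in\ext\Lambda_r$, and set $D:=\{x,y\}\cup(\Lambda_{r+w}\setminus\Lambda_{r+1})$. Then
\[
G_D(x,y)\geq(\log L)^{-C_1}.
\]
\end{Lem}

\begin{proof}
Let $\mathbf e$ be the unit vector such that $x-\mathbf e\in\Lambda_r$, and set $x_j:=x+(j+1)\mathbf e$, so that $\|x_j\|=r+2+j$. For $2\leq j<j'\leq n$, the tube $T_j(x_j,x_{j'})$ is contained in $\Lambda_{r+w}\setminus\Lambda_{r+1}$. Theorem~\ref{thm:tube} therefore gives $G_D(x_j,x_{j'})\geq c$ whenever, in addition, $j'\leq j^2$. Starting from $j=2$ and replacing $j$ by $\min(j^2,n)$ repeatedly, we reach $n$ in $\lceil\log_2\log_2n\rceil$ steps. Also, $G_D(x,x_2)\geq c_2$, where $c_2>0$ is the probability that the ends of a segment of length $3$ are connected under the free measure on that segment. By \eqref{eq:chain},
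\[
G_D(x,x_n)\geq c_2\,c^{\lceil\log_2\log_2n\rceil}.
\]
The same bound holds for $y$ and the point $y_n$ defined in the same way.

Both $x_n$ and $y_n$ lie on $\partial\Lambda_R$, where $R:=r+n+2$. Every point of $\partial\Lambda_R$ is joined to the corner $(R,\dots,R)$ by at most $d$ segments in $\partial\Lambda_R$. Indeed, pick a coordinate equal to $\pm R$, move the other coordinates to $R$ one at a time, and move the chosen one last; this uses $d\geq2$. These segments have length at most $2R\leq8L$, and their tubes of radius $n$ lie in $\Lambda_{r+w}\setminus\Lambda_{r+1}$. Hence $G_D(x_n,y_n)\geq c^{2d}$. One more application of \eqref{eq:chain} concludes the proof.
\end{proof}

\subsection{Proof of supercritical sharpness}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Fix a boundary condition $\#$ and write $\Psi:=\Psi^\#_{\Lambda_{10L}}$. None of the bounds below depends on $\#$.

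\paragraph{Step 1: existence of a crossing.}
For each integer $0\leq i\leq L/w$, let $z_i:=iw\mathbf e_2\in\Lambda_L$, and consider the event that $z_i$ is connected to $z_i+9L\mathbf e_1$ inside $T_n(z_i,z_i+9L\mathbf e_1)$. These tubes are disjoint and contained in $\Lambda_{10L}$. By Proposition~\ref{prop:rc} and Theorem~\ref{thm:tube}, each event has conditional probability at least $c$ given the edges inside the other tubes. Each event produces a crossing of $\Lambda_{8L}\setminus\Lambda_L$, so
\begin{equation}\label{eq:existence}
\Psi[\text{no cluster crosses }\Lambda_{8L}\setminus\Lambda_L]\leq(1-c)^{L/w}.
\end{equation}

\paragraph{Step 2: uniqueness.}
Fix $x,y\in\partial\Lambda_{2L+1}$. For $2L<r\leq4L$, let $\mathcal C_r(x)$ and $\mathcal C_r(y)$ be the clusters of $x$ and $y$ in the restriction of $\omega$ to $E(\Lambda_r\setminus\Lambda_{2L})$. Let $\mathcal E_r$ be the event that these two clusters are distinct and both meet $\partial\Lambda_r$. Note that $\mathcal E_{r+1}\subset\mathcal E_r$. We claim that, with $p:=(\log L)^{-C_1}$,
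\begin{equation}\label{eq:peel}
\Psi[\mathcal E_{r+w}]\leq(1-p)\,\Psi[\mathcal E_r]\qquad\text{for }2L<r\leq4L-w.
\end{equation}

Fix an ordering of $\partial_E\Lambda_r$. For distinct $e,f\in\partial_E\Lambda_r$, let $\mathcal E_r(e,f)$ be the event that $\mathcal E_r$ occurs, that $e$ is the first open edge of $\partial_E\Lambda_r$ touching $\mathcal C_r(x)$, and that $f$ is the first one touching $\mathcal C_r(y)$. These events are disjoint subsets of $\mathcal E_r$, and they cover $\mathcal E_{r+w}$.

Fix $e$ and $f$, and let $x',y'\in\ext\Lambda_r$ be their outer endpoints. Set $D:=\{x',y'\}\cup(\Lambda_{r+w}\setminus\Lambda_{r+1})$, and consider the increasing events
\[
\mathcal A:=\{\omega_e=\omega_f=1\},\qquad\mathcal B:=\{x'\longleftrightarrow y'\text{ in }D\}.
\]
We can write $\mathcal E_r(e,f)=\mathcal H\cap\mathcal A$, where $\mathcal H$ is the event that $\mathcal E_r(e,f)$ holds once $e$ and $f$ are declared open. The event $\mathcal H$ depends only on the edges of $\overline E(\Lambda_r)\setminus\{e,f\}$. None of these edges touches $D$, because a vertex of $\ext\Lambda_r$ has exactly one neighbour in $\Lambda_r$.

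We now condition on $\av$ outside $D$ and on $\omega$ outside $\overline E(D)$, which determines whether $\mathcal H$ occurs. By Proposition~\ref{prop:rc} and Lemma~\ref{lem:shell}, the conditional law is of the form $\Psi^{\#'}_D$, and
\[
\Psi^{\#'}_D[\mathcal A\cap\mathcal B]\geq\Psi^{\#'}_D[\mathcal A]\,G_D(x',y')\geq p\,\Psi^{\#'}_D[\mathcal A].
\]
Integrating over $\mathcal H$ gives $\Psi[\mathcal E_r(e,f)\cap\mathcal B]\geq p\,\Psi[\mathcal E_r(e,f)]$. On $\mathcal E_r(e,f)\cap\mathcal B$, the vertices $x$ and $y$ are connected in $\Lambda_{r+w}\setminus\Lambda_{2L}$, so $\mathcal E_{r+w}$ fails. Thus
\[
\Psi[\mathcal E_{r+w}\cap\mathcal E_r(e,f)]\leq(1-p)\,\Psi[\mathcal E_r(e,f)],
\]
and \eqref{eq:peel} follows by summing over $e$ and $f$. Iterating \eqref{eq:peel}, we get $\Psi[\mathcal E_{4L}]\leq(1-p)^{\lfloor(2L-1)/w\rfloor}$.

Every crossing of $\Lambda_{4L}\setminus\Lambda_{2L}$ contains a path from $\partial\Lambda_{2L+1}$ to $\partial\Lambda_{4L}$ inside this annulus. Hence, if two open crossings are not connected in $\Lambda_{8L}\setminus\Lambda_L$, then $\mathcal E_{4L}$ occurs for some pair $x,y\in\partial\Lambda_{2L+1}$. A union bound over such pairs, together with \eqref{eq:existence}, gives
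\[
1-\Psi[U(L)]\leq(1-c)^{L/w}+|\partial\Lambda_{2L+1}|^2\,\big(1-(\log L)^{-C_1}\big)^{\lfloor(2L-1)/w\rfloor}.
\]
For $L$ large we have $w\leq7\sqrt L$, and the right-hand side is at most $\exp(-\sqrt L/(\log L)^{C_1+1})$. This concludes the proof.
\end{proof}

\end{document}
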